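# Convertible codes for repeated conversions: merging with minimum sub-packetization and an exponential barrier for splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The erasure code protecting a file may be changed several times, to parameters that are unknown when the file is written. We study the sub-packetization $\alpha$ needed to keep all these conversions bandwidth-optimal, and show that merging and splitting behave in opposite ways.

For every set $\mathcal L$ of allowed numbers of parities, we construct an explicit family of MDS array codes in which every merge reads the least possible number of symbols. Each step of any sequence of merges is therefore optimal. The field size is linear in the code length, and
$$\alpha=\operatorname{lcm}\{b/\gcd(a,b):a,b\in\mathcal L,\ a<b\}.$$
This value is independent of the length and is exactly the minimum. A companion construction gives the same read guarantee for distance-optimal locally repairable codes.

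In contrast, fix two numbers of parities $a>b$. A linear MDS code with $a$ parities that can be split optimally into stripes with $b$ parities at $s$ different balanced positions needs $\alpha=2^{\Omega(s)}$, and $2^{O(s)}$ is attainable. It follows that a linear family supporting optimal merging and optimal halving up to dimension $K$ needs $\alpha=2^{\Omega(K)}$.

## I. Introduction

Disk failure rates change with age, and a storage cluster saves space by retuning its erasure code accordingly [1]. Convertible codes, introduced by Maturana and Rashmi [2], make this change cheaper than re-encoding. Kong [3] constructed MDS codes and locally repairable codes (LRCs) over fields of linear size whose codewords can be merged with optimal access cost.

In that work, as in most of the literature, one initial code is designed together with one final code. A system needs more. It learns the final parameters only later, and the output of one conversion is the input of the next. When the number of parities grows, savings also require reading parts of nodes, so each node must be divided into $\alpha$ symbols. Maturana and Rashmi [4] left open the optimal value of $\alpha$, particularly when several final parameters are to be supported, and asked for smaller fields.

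In this paper we determine the optimal $\alpha$ exactly for merging, over fields of linear size. For splitting in two at many positions, we determine it up to a constant in the exponent.

### A. The Setup and Related Results

A *$(k,l,\alpha)$ code* over $\mathbb F_q$ has $k$ data nodes, numbered $0,\dots,k-1$, and $l$ parity nodes that are functions of the data. Each node holds a vector in $\mathbb F_q^\alpha$. The code is *MDS* if any $l$ erased nodes can be recovered. A codeword is also called a *stripe*.

**Definition I.1 (Conversion).** The data nodes of each initial stripe are divided into intervals, called *pieces*. The pieces are concatenated, unchanged, to form the data nodes of the final stripes. Different pieces of one stripe go to different final stripes.

A coordinator downloads from each initial node a fixed number of symbols, computed from the content of that node. It then writes all parity nodes of the final stripes. The *cost* of an initial stripe is the number of symbols downloaded from it, divided by $\alpha$.

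A conversion is a *merge* if two or more uncut stripes form one final stripe. It is *help-by-transfer* if every downloaded symbol is a stored symbol, so that the cost also measures disk reads.

This is the stable model of [4], [5], except that stripes may have different sizes, as in [6]. The amount written is fixed, so we count only downloads.

Throughout, the initial stripe under discussion has $k$ data nodes and $a$ parities, its largest piece has size $k_1$, and the final stripes have $b$ parities. The *cut at $m$* has the two pieces $\{0,\dots,m-1\}$ and $\{m,\dots,k-1\}$. For $a>b$, we call it *balanced* if
$$m>a,\qquad k-m>a,\qquad \frac ba<\frac{m-b}{k-m-b}<\frac ab .$$
For fixed $a>b$ there are $\Theta(k)$ balanced cuts.

**Theorem I.1.** Consider a conversion between MDS codes, which need not be linear.

1. A stripe that is uncut, or has $a\le b$, costs at least
$$\beta_1=k-\min\{1,a/b\}\,(k_1-b)^+ .$$
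2. A stripe with $a>b$ and a balanced cut costs at least
$$\beta_2=\frac{b(k+2a)}{a+b}.$$

For merges and for splits into equal pieces these bounds are known and tight [4], [5], [7], [8]. The remaining range of the split regime was settled for linear conversions in [9]. We prove Theorem I.1 in Section IV because we need unequal pieces and the cases of equality. A conversion is called *optimal* when every initial stripe meets its bound.

For a merge with $a<b<k$, the construction of [4] has $\alpha=b$. Ramkumar et al. [10] reduced this to $b/\gcd(a,b)$ and showed that this is minimal under natural assumptions. To support several values of $b$, [4] iterates piggybacking [11], which multiplies $\alpha$ by each supported value. For LRCs with information locality, the bandwidth of a single conversion is studied in [12]–[14].

**Definition I.2 (Family).** Let $\mathcal L$ be a finite set of positive integers with maximum $L$. A *$(K,\mathcal L)$-family* consists of one MDS $(k,l,\alpha)$ code $\mathcal C_{k,l}$ for every $k\le K$ and $l\in\mathcal L$, all with the same $q$ and $\alpha$.

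A conversion within a family ends in another member of the family. Optimal conversions can therefore be chained in any order, with no advance knowledge and no record of earlier steps. Put
$$\alpha(\mathcal L)=\operatorname{lcm}\{b/\gcd(a,b):a,b\in\mathcal L,\ a<b\}.$$

### B. Our Contribution

- **Merging MDS codes.** For every $q\ge K+L+1$ we construct a family with $\alpha=\alpha(\mathcal L)$ in which all merges are optimal and help-by-transfer (Theorem II.1). So are all conversions that do not reduce the number of parities. For $K\ge L+2$, every family with optimal merges has $\alpha(\mathcal L)\mid\alpha$ (Corollary IV.2). We also obtain the exact answer to the question of [4] for one initial code and any set of merge targets (Corollary II.2).
- **Merging LRCs.** For the distance-optimal LRCs considered in [3], we obtain a family with optimal merges over a field of linear size, with $\alpha=L!$ (Theorem III.1). The distance may go up or down at each step.
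- **Splitting.** The least sub-packetization of a linear MDS code with optimal linear conversions at $s$ given balanced cuts lies between
$$\frac1{2a}\,2^{\,bs/(6a^2(a+b))}\qquad\text{and}\qquad(a+b)^s$$
(Theorems IV.5 and II.3). No linear family with optimal merges can also halve stripes optimally from $a$ to $b<a$ parities unless $\alpha$ is exponential in $K$ (Corollary IV.6).

To our knowledge, the last item gives the first lower bound on the sub-packetization of convertible codes that does not come from divisibility.

Several tools are borrowed. The buckets in Construction I follow the rule of consistent hashing [15], and its nested use of Hermite interpolation is the mechanism behind universally decodable matrices [16]. Construction II uses piggybacking [11], and Construction III is built on the codes of Tamo and Barg [17]. The lower bound is inspired by the one of Alrabiah and Guruswami for MSR codes [18]. Splitting supplies only one of the two spanning conditions used there, so we need a different potential function.

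### C. Notations

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. The space of polynomials of degree less than $n$ is $\mathbb F_q^{<n}[x]$, and $\xi$ is a primitive element of $\mathbb F_q$. The symbol of node $j$ at coordinate $v$ is $c_j(v)$. If $v$ is a tuple, $v[t\to i]$ is obtained by replacing its $t$-th digit with $i$.

### D. Organization of the Paper

Section II constructs MDS codes and Section III constructs LRCs. Section IV proves the lower bounds. Section V lists open questions.

## II. Constructions of MDS convertible codes

### A. An illustrative example

**Example II.1.** Let $\mathcal L=\{1,2,3\}$ and $\alpha=6$. We use three *levels* of six linear checks each, and a code with $l$ parities stores the first $l$ levels. The six coordinates of a data node are distributed among the levels as follows.

| Parities | Level 1 | Level 2 | Level 3 |
|---|---|---|---|
| 1 | 1, 2, 3, 4, 5, 6 | | |
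| 2 | 1, 2, 3 | 4, 5, 6 | |
| 3 | 1, 2 | 4, 5 | 3, 6 |

Level $t$ involves only the coordinates it receives in row $t$. To pass from one parity to two, we read coordinates $4,5,6$ of each data node. To pass from two to three we read $3,6$, and from one to three we read $3,4,5,6$. These are the optimal fractions $1-a/b$.

Suppose three data nodes of the code with three parities are erased. Level 3 recovers their coordinates $3,6$. Level 2 then recovers $4,5$, and level 1 recovers $1,2$. Each step solves six equations in six unknowns.

The same level must thus recover six coordinates of one node, three coordinates of two nodes, or two coordinates of three nodes. Hermite interpolation does all of these at once.

### B. A family with minimum sub-packetization

For $z\in\mathbb F_q^*$ and $i\ge0$, let $\varphi_{z,i}(f)$ be the coefficient of $y^i$ in $f(z+zy)$. The functionals $\varphi_{z,i}$ with $i<w$ all vanish on $f$ exactly when $(x-z)^w$ divides $f$. Hence, in every characteristic:

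**(H)** For distinct nonzero $z_1,\dots,z_l$, the functionals $\varphi_{z_p,i}$, with $p\in[l]$ and $0\le i<w$, form a basis of the dual of $\mathbb F_q^{<lw}[x]$.

We also have
$$\varphi_{\xi^hz,i}(f)=\varphi_{z,i}\big(f(\xi^hx)\big).\tag{1}$$

**Construction I.** Let $\mathcal L=\{l_1<l_2<\cdots\}$ and $l_0=0$. Let $\alpha$ be a multiple of $\alpha(\mathcal L)$, and let $q\ge K+L+1$. For $t\le u$ put
$$w_{t,u}=\alpha(l_t-l_{t-1})/l_u .$$
These numbers are integers, they decrease with $u$, and $\sum_{t\le u}w_{t,u}=\alpha$.

*Buckets.* We define ordered lists $B_t$ of $w_{t,t}$ coordinates, and write $B_{t,u}$ for the first $w_{t,u}$ entries of $B_t$. Let $B_1=(1,\dots,\alpha)$. For $u\ge2$, let $B_u$ list in increasing order the coordinates outside $\bigcup_{t<u}B_{t,u}$. By induction, $B_{1,u},\dots,B_{u,u}$ partition $[\alpha]$ for each $u$. Since $B_{s,u}\subseteq B_{s,t}$ for $s<t\le u$,
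$$B_t\cap B_{s,u}=\emptyset\qquad(s<t\le u).\tag{2}$$

*Syndromes.* Let $V_t=\mathbb F_q^{<\alpha(l_t-l_{t-1})}[x]$. Index the entries of $B_t$ from $0$. The *level-$t$ syndrome* of the data $c_0,\dots,c_{k-1}$ is the functional
$$S_t=\sum_{j<k}\ \sum_{i<w_{t,t}}c_j(B_t[i])\,\varphi_{\xi^j,i}\in V_t^* .$$

*Parities.* In $\mathcal C_{k,l_u}$, parity node $p\in[l_u]$ stores the $\alpha$ symbols $\pi_{p,t,i}$, with $t\le u$ and $0\le i<w_{t,u}$, defined by
$$S_t=\sum_{p\in[l_u]}\ \sum_{i<w_{t,u}}\pi_{p,t,i}\,\varphi_{\xi^{-p},i}.\tag{3}$$
They exist and are unique by (H), because $\dim V_t=l_uw_{t,u}$.

**Theorem II.1.** Construction I is a $(K,\mathcal L)$-family of linear MDS codes. Consider any conversion between its members in which each initial stripe is uncut or has $a\le b$. It can be performed help-by-transfer at cost $\beta_1$ per stripe, which is optimal.

*Proof.* The points $\xi^j$ with $-L\le j<K$ are distinct. Take a codeword of $\mathcal C_{k,l_u}$ with at most $l_u$ nonzero nodes. We show by downward induction on $t\le u$ that its data vanish on $B_{t,u}$.

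By (2), each coordinate of $B_t\setminus B_{t,u}$ lies in some $B_{s,u}$ with $s>t$, where the data already vanish. So (3) is a linear relation among functionals $\varphi_{z,i}$ with $i<w_{t,u}$, at no more than $l_u$ points $z$. By (H) all its coefficients are zero. This completes the induction. Hence the codeword is zero, and the code is MDS.

Now let $a=l_u$ and $b=l_v$. The final parities are determined by the first $v$ syndromes of the final stripes, and a syndrome is the sum of the contributions of the pieces. By (1), the contribution of a piece at its new position is determined by its contribution at the old one. It therefore suffices to find the contribution of each piece to $S_1,\dots,S_v$ in its initial stripe.

If $k_1\le b$, we read all data nodes, at cost $k=\beta_1$. Assume $k_1>b$.

*Case 1: the stripe is uncut and $b\le a$.* We read the symbols $\pi_{p,t,i}$ with $t\le v$. There are $b\alpha$ of them, and they give $S_1,\dots,S_v$. The cost is $b=\beta_1$.

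*Case 2: $a\le b$.* We read all parity nodes and all data nodes outside a largest piece. By subtraction we obtain the contribution of that piece to $S_1,\dots,S_u$.

From each node of that piece we read the coordinates outside $\bigcup_{t\le u}B_{t,v}$, of which there are $\alpha(1-a/b)$. By (2), they include $B_s$ for all $u<s\le v$, so they give the remaining syndromes. The cost is
$$a+(k-k_1)+k_1(1-a/b)=\beta_1.\qquad\blacksquare$$

For $\mathcal L=[L]$ we have $\alpha(\mathcal L)=\operatorname{lcm}(1,\dots,L)$. For example, $\alpha=60$ over $\mathbb F_{256}$ supports every sequence of merges with at most 6 parities and at most 249 data nodes.

In the problem of [4] there is one initial code, and the final codes need not be convertible to one another. The minimum can then be smaller.

**Corollary II.2.** Fix $k$, $a$, and a finite set of targets $(\zeta,b)$ with $\zeta\ge2$. Let $q$ exceed $\zeta k+\max\{a,b\}$ for every target. The following are equivalent.

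1. There is an MDS $(k,a,\alpha)$ code over $\mathbb F_q$ such that, for each target, $\zeta$ of its stripes can be merged optimally into some MDS $(\zeta k,b,\alpha)$ code.
2. The number $b/\gcd(a,b)$ divides $\alpha$ for every target with $a<b<k$.

*Proof.* Necessity is Lemma IV.1(i). For sufficiency, take the code $\mathcal C_{k,a}$ of Construction I with $\mathcal L=\{a\}$.

If $b\ge k$, re-encode. If $a\le b<k$, apply Theorem II.1 to $\mathcal L=\{a,b\}$. The initial code uses only level 1, so it does not depend on $b$.

If $b<\min\{a,k\}$, put $g=\prod_{p=b+1}^a(x-\xi^{-p})^\alpha$. By (3), the first $b$ parity nodes determine the functional $f\mapsto S_1(gf)$ on $\mathbb F_q^{<b\alpha}[x]$. The product rule gives
$$\varphi_{z,i}(gf)=\sum_{e\le i}\varphi_{z,i-e}(g)\,\varphi_{z,e}(f).$$
So this functional is the syndrome, in Construction I with $\mathcal L=\{b\}$, of data $A_jc_j$, where $A_j$ is triangular with diagonal entry $g(\xi^j)\ne0$.

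Define the final parities by applying $\mathcal C_{\zeta k,b}$ to the data $A_{j\bmod k}\,c_j$. This code is MDS, and by (1) the merge costs $b$ per stripe. $\blacksquare$

### C. Splitting at many positions

The conversions not covered by Theorem II.1 are those that cut a stripe and reduce the number of parities. Our construction for them spends one digit of the coordinate on each cut.

**Construction II.** Let $a>b$, let $m_1<\dots<m_s$ be balanced cuts, and let $q\ge k+a$. Take an $a\times k$ Cauchy matrix with columns $P_0,\dots,P_{k-1}$. The coordinates of a node are the tuples $v\in[a+b]^s$.

For $t\in[s]$, define an operator $G_t$ on arrays $y=(y_i(v))$, where $i\in[a]$. It leaves the entries with $v_t\le a$ unchanged. For $v_t=a+u$ with $u\in[b]$, it sets
$$(G_ty)_i(v)=y_i(v)+\begin{cases}y_i(v[t\to u]),&i\le b,\\ y_u(v[t\to i]),&i>b.\end{cases}$$
Let $t(j)$ be the number of cuts $m_t\le j$. The parity nodes are the $a$ rows of
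$$Y=\sum_{j<k}G_1G_2\cdots G_{t(j)}\,(P_j\otimes c_j).$$
The final parities of a piece are the first $b$ rows of its contribution to $Y$. We call these the *top rows*.

**Theorem II.3.** Construction II is a linear MDS code with $\alpha=(a+b)^s$. At each cut $m_t$ it can be converted into two MDS stripes with $b$ parities, help-by-transfer and at the optimal cost $\beta_2$.

*Proof.* Order the coordinates by their number of digits exceeding $a$. Each $G_t$ only adds entries from earlier coordinates. The encoder is thus block triangular, with the Cauchy matrix in each diagonal block. Decoding the coordinates in order shows that the initial code and the final codes are MDS.

Since $(G_t-I)^2=0$, we have $G_t^{-1}=2I-G_t$. The operators $G_t^{\pm1}$ have two properties: the top rows of the output depend only on the top rows of the input, and no digit other than the $t$-th is mixed.

Fix $t$. Read the coordinates with $v_t>a$ from every node, and read the first $b$ parity nodes in full. The cost is
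$$(k+a-b)\frac b{a+b}+b=\beta_2 .$$
With $\Gamma=G_1\cdots G_{t-1}$, write
$$\Gamma^{-1}Y=y+G_ty',$$
where $y$ comes from the left piece and
$$y'=\sum_{j\ge m_t}G_{t+1}\cdots G_{t(j)}(P_j\otimes c_j).$$
None of $\Gamma$, $y$ and $y'$ involves $G_t$. The downloads therefore determine $\Gamma^{-1}Y$, $y$ and $y'$ at all coordinates with $v_t>a$.

Subtracting reveals the terms added by $G_t$. These are exactly the entries of the top rows of $y'$ with $v_t\le a$. So the top rows of $y'$ are known, and hence so are those of $\Gamma G_ty'$. The latter are the final parities of the right piece. Subtracting them from the top rows of $Y$ gives those of the left piece. $\blacksquare$

## III. Constructions of locally repairable convertible codes

As in [3], we consider codes with $k$ data groups and $l$ parity groups. Each group has $r+1$ nodes, and each node is a function of the others in its group. The length is $(k+l)(r+1)$ and the dimension is $kr$. The Singleton-type bound [19] limits the distance to $l(r+1)+2$, and codes attaining it are called *distance-optimal*.

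In a conversion the data groups are unchanged, and pieces consist of whole groups. The numbers $k,k_1,a,b$ now count groups.

A distance-optimal code corrects the erasure of any $l$ groups. Regarding each group as a single node, it is therefore an MDS $(k,l,r\alpha)$ code. By Theorem I.1, a stripe that is uncut or has $a\le b$ costs at least $r\beta_1$.

To attain this bound, we replace Hermite interpolation by a triangular system whose diagonal blocks are scalar LRCs.

### A. The scalar code

Let $(r+1)\mid(q-1)$ and $q>(K+L)(r+1)$. Label the nodes of group $g$ by the elements of the coset $\xi^g\mu$, where $\mu$ is the subgroup of $\mathbb F_q^*$ of order $r+1$. Data groups use $0\le g<k$ and parity groups use $-l\le g<0$. All these cosets are distinct.

In each coordinate, the symbols of each group will sum to zero. For a coordinate $v$ and an integer $d$, put
$$M(v,d)=\Big(\sum_zc_z(v)\,z^{d(r+1)+i}\Big)_{i\in[r]} .$$
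We write $M^{\rm dat}$ and $M^{\rm par}$ for the same sum restricted to the data nodes and to the parity nodes.

Since $z^{r+1}$ is constant on each group, the power sums with exponent divisible by $r+1$ vanish automatically. The Vandermonde determinant then gives the following form of the distance bound of [17].

**(B)** If $M(v,d)=0$ for $l$ consecutive values of $d$, then the power sums vanish for $l(r+1)+1$ consecutive exponents. So the vector $(c_z(v))_z$ is zero or has weight at least $l(r+1)+2$.

### B. A family of LRCs with optimal merges

**Construction III.** The coordinates are the tuples $v\in\Omega=[1]\times[2]\times\dots\times[L]$. The $t$-th digit is called *maximal* if $v_t=t$. A *slot* is a pair $(v,i)$, and its *degree* is $i+\sum_tv_t$.

We place checks in slots by the following process. At time $t=1,\dots,L$:

1. Each existing check in a slot $(v,i)$ with $v_t=t$ moves to $(v[t\to i],t)$. All other checks stay.
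2. A new check of *level $t$* is created in each slot $(v,i)$ with $v_t=t$ and $i\le t$.

A move preserves the degree. After time $t$, each slot of $\Omega\times[t]$ holds exactly one check. Indeed, by induction, the checks that stay fill the slots with $v_t\ne t$ and $i<t$. Those that move fill the slots with $v_t\ne t$ and $i=t$. The new ones fill the rest.

The *value* of a check of degree $d$ is
$$\sum_vM^{\rm dat}(v,d),$$
summed over all coordinates $v$ that the check visits during the whole process.

The parity groups of $\mathcal C_{k,l}$ are defined as follows. If a check of degree $d$ occupies a slot at coordinate $v$ after time $l$, then $M^{\rm par}(v,d)$ is minus its value. For each $v$, these are $lr$ equations in $lr$ free symbols, with $l$ consecutive degrees. By (B) they have a unique solution.

**Theorem III.1.** For $k\le K$ and $l\le L$, the codes of Construction III are distance-optimal LRCs with all-symbol locality $r$ and $\alpha=L!$. Consider any conversion between them in which each initial stripe is uncut or has $a\le b$. It can be performed help-by-transfer at the optimal cost $r\beta_1$ per stripe.

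*Proof.* Let $h_l(v)$ be the last position $t\le l$ at which $v$ has a maximal digit. It exists because $v_1=1$. The rules of the process give two facts.

1. A check of level $t$ visits only coordinates with $v_t=t$.
2. A check that is at coordinate $v$ after time $l$ has level $h_l(v)$.

Order the coordinates by decreasing $h_l$, breaking ties by increasing number of maximal digits. Consider a check that is at $v$ after time $l$.

A coordinate that it visited earlier has a maximal digit at a position in $(h_l(v),l]$, namely the digit that caused the move. A coordinate that it visits later agrees with $v$ in the first $l$ digits and has fewer maximal digits. In both cases that coordinate precedes $v$.

Now take a codeword of $\mathcal C_{k,l}$ with at most $l(r+1)+1$ nonzero nodes, and suppose it vanishes at all coordinates preceding $v$. The $l$ checks at $v$ then give $M(v,d)=0$ for $l$ consecutive degrees. By (B), the codeword vanishes at $v$. By induction it is zero, which proves the claim about the distance.

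Shifting a piece by $h$ groups multiplies the $i$-th entry of its contribution to a check of degree $d$ by $\xi^{h(d(r+1)+i)}$. It therefore suffices to find the contribution of each piece to the checks of levels at most $b$. Whenever we read a coordinate of a group, we read it from $r$ of its nodes. If $k_1\le b$, we read all the data. Assume $k_1>b$.

*Case 1: the stripe is uncut and $b\le a$.* We read the parity groups at the coordinates with $h_a(v)\le b$. These form a fraction $\prod_{t=b+1}^a(1-1/t)=b/a$ of $\Omega$. By fact 2, they give all checks of levels at most $b$. The cost is $rb$.

*Case 2: $a\le b$.* We read the parity groups and the data outside a largest piece. This gives the contribution of that piece to the levels up to $a$. In that piece we read the coordinates with a maximal digit in $(a,b]$, which form a fraction $1-a/b$ of $\Omega$. By fact 1, they give the other levels. The cost is
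$$r\big(a+k-k_1+k_1(1-a/b)\big)=r\beta_1.\qquad\blacksquare$$

For a merge with $b\le\min\{a,k\}$, the cost $rb$ per stripe equals the amount read in [3]. Theorem III.1 also covers increases in distance, and it allows any number of successive conversions.

## IV. Lower bounds on the sub-packetization

### A. The cost of a conversion and the cases of equality

Fix an initial stripe, and fix the data of all other stripes. For a node $j$, let $\beta(j)$ be the number of symbols it sends divided by $\alpha$, capped at $1$. Its download takes at most $q^{\alpha\beta(j)}$ values.

For a data node put $\sigma_j=1-\beta(j)$, and write $\sigma(E)=\sum_{j\in E}\sigma_j$. Let $\beta_P\le a$ be the sum of $\beta(j)$ over the parity nodes. Denote the pieces by $D_i$, their sizes by $k_i$, and the average of $\sigma_j$ over $D_i$ by $\bar\sigma_i$.

*Proof of Theorem I.1.* Choose $E_i\subseteq D_i$ of size $\min\{b,k_i\}$, and fix all data outside $E=\bigcup_iE_i$. The downloads from $E$ and from the parity nodes determine the final parities. Since the final codes are MDS, they determine the contents of $E$. Counting gives
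$$\sigma(E)\le\beta_P.\tag{4}$$
Averaging over the choices gives $\sum_i\min\{b,k_i\}\bar\sigma_i\le\beta_P$. Hence
$$\text{cost}\ \ge\ k-\sum_ik_i\bar\sigma_i+\beta_P\ \ge\ k-\sum_i(k_i-b)^+\bar\sigma_i.\tag{5}$$
The sum of $\bar\sigma_i$ over the pieces larger than $b$ is at most $\beta_P/b\le a/b$. For an uncut stripe it is also at most $1$. This proves part 1.

For part 2, choose a set $F$ of $a$ nodes in one piece and a set $E$ of $b$ nodes in the other. Fix all remaining data. The full initial parities and the downloads from $F\cup E$ determine all downloads. They therefore determine $E$, through the final code, and then $F$, through the initial code. Counting gives
$$\sigma(F)+\sigma(E)\le a.\tag{6}$$
Averaging yields
$$a\bar\sigma_1+b\bar\sigma_2\le a,\qquad b\bar\sigma_1+a\bar\sigma_2\le a.\tag{7}$$
Since the cut is balanced, $(k_1-b,k_2-b)$ is a combination of $(a,b)$ and $(b,a)$ with positive coefficients. These coefficients sum to $(k-2b)/(a+b)$. So (5) and (7) give
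$$\text{cost}\ge k-\frac{a(k-2b)}{a+b}=\beta_2.\qquad\blacksquare$$

**Lemma IV.1.** In an optimal conversion the following hold.

1. (i) For an uncut stripe with $k>b$, every data node has $\sigma_j=\min\{1,a/b\}$. In particular, if $a<b$ then $b/\gcd(a,b)$ divides $\alpha$.
2. (ii) For a balanced cut, every data node has $\sigma_j=a/(a+b)$.

*Proof.* In (i), equality in (5) forces $\bar\sigma_1=\min\{1,a/b\}$ and equality in (4) for every $b$-set $E$. Since $k>b$, all $\sigma_j$ are equal. The divisibility follows because $\alpha\sigma_j$ is an integer.

In (ii), both inequalities in (7) are tight. Since $a\ne b$, this gives $\bar\sigma_1=\bar\sigma_2=a/(a+b)$. Every instance of (6) is then tight. Both pieces have more than $a$ nodes, so $\sigma_j$ is constant on each. $\blacksquare$

Applying (i) to a merge in which one stripe has $L+1$ data nodes gives the converse to Theorem II.1.

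**Corollary IV.2.** If $K\ge L+2$ and all merges in a $(K,\mathcal L)$-family are optimal, then $\alpha(\mathcal L)$ divides $\alpha$.

### B. Chains of operator algebras

The next lemma is the main step in the bound for splitting. The dimension of the algebras in it need not grow by a constant factor at each step, since $H_t$ may be a part of the space on which they act in a simple way. The proof therefore measures growth on subspaces, at all scales at once, in the manner of a Harder–Narasimhan filtration.

**Lemma IV.3.** Let $V$ be a vector space of dimension $D$. Let $\mathcal B_1\subseteq\dots\subseteq\mathcal B_{s+1}$ be subalgebras of $\operatorname{End}(V)$ containing the identity. Suppose that for each $t\in[s]$ there are

- a $\mathcal B_t$-invariant subspace $H_t$ with $\dim H_t\ge\delta D$, and
- operators $p_1,\dots,p_a\in\mathcal B_{t+1}$ such that no nonzero $x\in V$ has $p_ix\in H_t$ for all $i$.

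Then $2D\ge2^{\delta s/(6a)}$.

*Proof.* For a subspace $X\subseteq V$, let $f_t(X)$ be the dimension of
$$\mathcal B_t|_X=\{\psi|_X:\psi\in\mathcal B_t\}.$$
We need three properties of these functions.

First, a map on $X+Y$ is determined by its restrictions to $X$ and $Y$. So
$$f_t(X+Y)\le f_t(X)+f_t(Y).\tag{8}$$

Second, if $Y\subseteq X$, restriction maps $\mathcal B_{t+1}|_X/\mathcal B_t|_X$ onto $\mathcal B_{t+1}|_Y/\mathcal B_t|_Y$. So
$$f_{t+1}(X)-f_t(X)\ge f_{t+1}(Y)-f_t(Y).\tag{9}$$

Third, let $Y\subseteq H_t$, and let $Q$ be the image of $\mathcal B_{t+1}|_Y$ in $\operatorname{Hom}(Y,V/H_t)$. The subspace $\mathcal B_t|_Y$ maps to zero, so $\dim Q\le f_{t+1}(Y)-f_t(Y)$. By hypothesis, the map
$$\psi|_Y\longmapsto(p_i\psi|_Y\bmod H_t)_{i\in[a]}$$
embeds $\mathcal B_{t+1}|_Y$ in $Q^a$. Hence
$$f_{t+1}(Y)-f_t(Y)\ge f_{t+1}(Y)/a\qquad(Y\subseteq H_t).\tag{10}$$

For $\lambda>0$, define
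$$\Phi_t(\lambda)=\max_{X\subseteq V}\big(\dim X-\lambda f_t(X)\big)\in[0,D].$$
Fix $t$. For each $\lambda$, choose a subspace $X_\lambda$ attaining $\Phi_{t+1}(\lambda)$, and put $Y_\lambda=X_\lambda\cap H_t$. Using $X_\lambda$ in the definition of $\Phi_t(\lambda)$, and then (9) and (10), we get
$$\Phi_t(\lambda)-\Phi_{t+1}(\lambda)\ge\lambda\big(f_{t+1}(X_\lambda)-f_t(X_\lambda)\big)\ge\frac\lambda a\,f_{t+1}(Y_\lambda).$$

Next compare the maximizer $X_{2\lambda}$ with the subspace $X_{2\lambda}+Y_\lambda$. By (8),
$$2\lambda f_{t+1}(Y_\lambda)\ge\dim(X_{2\lambda}+Y_\lambda)-\dim X_{2\lambda}\ge\dim Y_\lambda-\dim Y_{2\lambda}.$$
The last step holds because $Y_\lambda\cap X_{2\lambda}\subseteq Y_{2\lambda}$. Combining the two displays,
$$\Phi_t(\lambda)-\Phi_{t+1}(\lambda)\ge\frac{\dim Y_\lambda-\dim Y_{2\lambda}}{2a}.\tag{11}$$

Let $h=\lfloor\log_2D\rfloor+1$, so that $2^h>D$. At $\lambda=2^{-2h}$ we have $\lambda f_{t+1}(V)<1$, which forces $X_\lambda=V$. At $\lambda=2^h$ we have $X_\lambda=0$, because $f_{t+1}(X)\ge1$ for $X\ne0$.

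Sum (11) over the $3h$ values $\lambda=2^{-2h},2^{-2h+1},\dots,2^{h-1}$. The right side telescopes to $\dim H_t/(2a)$. Thus $\sum_\lambda\Phi_t(\lambda)$ drops by at least $\delta D/(2a)$ at each of the $s$ steps.

This sum always lies in $[0,3hD]$, so $s\le6ah/\delta$. Since $2D\ge2^h$, the lemma follows. $\blacksquare$

### C. The exponential bound for splitting

We now assume that the initial code and the downloads are linear. The final codes are arbitrary MDS codes and may depend on the cut.

Let $W=\mathbb F_q^{a\alpha}$, and let $\Pi$ be the linear map from the data to the parities. Let $N_j\subseteq W$ be the image of data node $j$. By the MDS property, $\Pi$ is injective on any $a$ data nodes. So $W=\bigoplus_{j\in F}N_j$ for every $a$-set $F$. Denote the corresponding projections by $p_{F,j}$.

**Lemma IV.4.** Suppose the code has an optimal conversion at a balanced cut $m$. Then there is a subspace $U\subseteq W$ of codimension $\frac b{a+b}\dim W$ such that:

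1. $p_{F,j}U\subseteq U$ for every $a$-set $F$ in the left piece and every $j\in F$;
2. $p_{F,j}U=N_j$ for every $a$-set $F$ in the right piece and every $j\in F$.

*Proof.* Put $\sigma=a/(a+b)$. By Lemma IV.1(ii), the download from data node $j$ vanishes on a subspace of dimension $\sigma\alpha$. Let $Z_j\subseteq N_j$ be the image of this subspace. Define
$$U=\sum_{j<m}Z_j .$$

Let $E$ be a $b$-set in the right piece, and put $Z_E=\bigoplus_{j\in E}Z_j$. We claim that $U\cap Z_E=0$.

A vector in the intersection gives data, supported on the left piece and on $E$, whose parities and downloads are all zero. These data lead to the same final parities as the zero data. The two resulting stripes for the right piece differ in at most $b$ nodes, so they are equal. Hence the data vanish on $E$, which proves the claim.

It follows that
$$\dim U\le a\alpha-b\sigma\alpha=a\sigma\alpha .$$
On the other hand, for any $a$-set $F$ in the left piece, $U$ contains $\bigoplus_{j\in F}Z_j$, which has dimension $a\sigma\alpha$. So $U$ equals this direct sum. This gives the codimension and property 1. It also gives $W=U\oplus Z_E$.

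For property 2, choose $E\subseteq F\setminus\{j\}$, which is possible because $b<a$. Then $p_{F,j}$ vanishes on $Z_E$, so $p_{F,j}U=p_{F,j}W=N_j$. $\blacksquare$

**Theorem IV.5.** Let $a>b$. Suppose a linear MDS $(k,a,\alpha)$ code has optimal conversions with linear downloads, to $b$ parities, at $s$ different balanced cuts. Then
$$\alpha\ge\frac1{2a}\,2^{\,bs/(6a^2(a+b))}.$$

*Proof.* Keep every $a$-th cut. This leaves cuts $m_1<\dots<m_{s'}$ with $s'\ge s/a$ and consecutive differences at least $a$. Put $m_{s'+1}=m_{s'}+a\le k$, and let $U_t$ be the subspace given by Lemma IV.4 at $m_t$.

We apply Lemma IV.3 to $V=W^*$. Let $\mathcal B_t$ be generated by the identity and the transposes of the projections $p_{F,j}$ with $F\subseteq\{0,\dots,m_t-1\}$. Let $H_t=U_t^\perp$. By property 1, $H_t$ is $\mathcal B_t$-invariant. Its dimension is $\delta\dim V$ with $\delta=b/(a+b)$.

For $F=\{m_t,\dots,m_t+a-1\}$, the transposes of the $a$ projections $p_{F,j}$ lie in $\mathcal B_{t+1}$. Suppose $\phi\in W^*$ satisfies $\phi\circ p_{F,j}\in H_t$ for all $j\in F$. By property 2, $\phi$ vanishes on every $N_j$ with $j\in F$, so $\phi=0$.

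Lemma IV.3 now gives
$$2a\alpha\ge2^{\,bs'/(6a(a+b))}.\tag{12}$$
The theorem follows since $s'\ge s/a$. $\blacksquare$

Together with Theorem II.3, this shows that the optimal sub-packetization for $s$ balanced cuts is $2^{\Theta(s)}$ for fixed $a>b$. In a family, splits into equal halves already force exponential growth.

**Corollary IV.6.** Let $a>b$ belong to $\mathcal L$, and let $K\ge3$. Consider a $(K,\mathcal L)$-family of linear codes with the following properties.

1. All merges between its codes with $a$ parities are optimal.
2. For $m>a$ and $2m\le K$, a stripe of $\mathcal C_{2m,a}$ can be split optimally, with linear downloads, into two stripes of $\mathcal C_{m,b}$.

Then
$$\alpha\ge\frac1{2a}\,2^{\,b\lfloor(K-3)/(2a)\rfloor/(6a(a+b))}.$$

*Proof.* Let $\Pi$ be the parity map of $\mathcal C_{K,a}$. Let $m>a$ and $2m<K$. Merge a stripe of $\mathcal C_{2m,a}$ with a stripe of $\mathcal C_{K-2m,a}$ into $\mathcal C_{K,a}$.

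By Lemma IV.1(i), the data nodes of the first stripe send nothing. So the restriction of $\Pi$ to the first $2m$ nodes factors through the parity map of $\mathcal C_{2m,a}$. Both maps are linear of rank $a\alpha$, so they differ by an automorphism of $W$.

Lemma IV.4, applied to the halving of $\mathcal C_{2m,a}$, therefore provides a subspace $U$ for the spaces $N_0,\dots,N_{2m-1}$ of the single map $\Pi$. Take
$$m_t=ta+1,\qquad 1\le t\le s'=\lfloor(K-3)/(2a)\rfloor .$$
Then $2m_t<K$, and the nodes $m_t,\dots,m_t+a-1$ lie in the right half. The proof of (12) applies unchanged. $\blacksquare$

## V. Conclusion and further research

Any sequence of merges of MDS codes can be carried out with optimal disk reads, over a field of linear size and with the minimum sub-packetization $\alpha(\mathcal L)$. The same family handles all conversions that do not reduce the number of parities. Distance-optimal LRCs have the same read guarantee with sub-packetization independent of the length. For linear codes, adding optimal splits that reduce the number of parities forces exponential sub-packetization.

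Several questions remain.

1. When the number of parities decreases, Constructions I and III read the minimum number of symbols but spread the reads over all parity nodes or groups. Can a family also minimize the number of nodes contacted, with the same $\alpha$ and a field of linear size?
2. We do not claim that $L!$ is minimal for LRCs. What is the minimum?
3. Theorem IV.5 assumes linearity and exact optimality. Does it extend to nonlinear codes, and how large must $\alpha$ be to come within a factor $1+\varepsilon$ of the optimal cost at every cut?
4. What is the best constant in the exponent for splitting, as a function of $a$ and $b$?
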